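\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of the local density \\ of solutions of nonlocal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dipierro, Savin and Valdinoci that
compactly supported solutions of linear equations with a fractional component
are locally dense in~$C^k$. The theorem is obtained in full, with no assumption
on the type of the operator. The proof uses only basic Fourier analysis and
duality in~$L^2$.
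\end{abstract}

\section{Introduction}

The purpose of this note is to prove, by elementary means, the approximation
theorem of Dipierro, Savin and Valdinoci~\cite{DSV}. Its model case concerns
the fractional heat equation and reads as follows:

\begin{theorem}\label{HEAT}
Let $s\in(0,1)$, $k\in\N$ and $\Omega:=B_1\times(-1,1)\subset\R^{n+1}$.
For every $f\in C^k(\overline\Omega)$ and $\eps>0$, one can find
$u\in C^\infty_0(\R^{n+1})$ with
$$ \partial_t u+(-\Delta)^s u=0 \ \mbox{ in }\Omega
\qquad\mbox{and}\qquad \|u-f\|_{C^k(\Omega)}\le\eps.$$
\end{theorem}

Nothing of this kind can hold for $s=1$, since a differential equation passes
to smooth local limits. For $s\in(0,1)$, instead, the phenomenon survives the
addition of local and nonlocal terms of any sign in other variables.

To make this precise, we adopt the notation of~\cite{DSV}. Let $d\ge0$, $N\ge1$
and $\nu:=d+n_1+\dots+n_N$. A point of $\R^\nu$ is written as
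$(x,X_1,\dots,X_N)$, with ``local variables'' $x\in\R^d$ and ``nonlocal
variables'' $X_j\in\R^{n_j}$. We consider
$$ \Lambda:=\sum_{j=1}^d a_j\,\partial_{x_j}^{m_j}
+\sum_{j=1}^N A_j\,(-\Delta_{X_j})^{s_j},$$
where $a_j\in\R$, $m_j\in\N=\{0,1,\dots\}$, $s_j\in(0,1)$ and
$(A_1,\dots,A_N)\in\R^N\setminus\{0\}$. In each group of nonlocal variables,
the fractional Laplacian is given by
\begin{equation}\label{KER}
(-\Delta)^s\psi(X):=c_{n,s}\;{\rm P.V.}\!\int_{\R^n}
\frac{\psi(X)-\psi(Y)}{|X-Y|^{n+2s}}\,dY .
\end{equation}
With the usual constant $c_{n,s}>0$, this operator acts on $C^\infty_0(\R^n)$
as the Fourier multiplier with symbol $|\xi|^{2s}$, see
e.g.~\cite[Proposition~3.3]{DPV}. We need no other fact about it.

The general result, which is Theorem~2 in~\cite{DSV}, is the following:

\begin{theorem}\label{MAIN}
Let $k\in\N$ and let $\Omega$ be the unit ball of $\R^\nu$. For every
real-valued $f\in C^k(\overline\Omega)$ and $\eps>0$, one can find a
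real-valued $u\in C^\infty_0(\R^\nu)$ with
$$ \Lambda u=0 \ \mbox{ in }\Omega
\qquad\mbox{and}\qquad \|u-f\|_{C^k(\Omega)}\le\eps.$$
\end{theorem}

The case $\Lambda=(-\Delta)^s$ was discovered in~\cite{DSV0}. The proof of the
general case in~\cite{DSV} goes from the Green function of the ball to the
boundary asymptotics of the first eigenfunction, then to solutions with
prescribed derivatives at a point, and ends with an anisotropic rescaling.
This scheme was extended in~\cite{CDV} to higher order operators and Caputo
derivatives.

A second approach is due to Ghosh, Salo and Uhlmann~\cite{GSU}, who deduce
density for $(-\Delta)^s+q$ by duality, from the solvability of the Dirichlet
problem and a unique continuation theorem, and reach smooth norms through
boundary regularity. The work closest to ours is that of R\"uland and
Salo~\cite{RS}. They obtain in this way an $L^2$ version of Theorem~\ref{HEAT},
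and of its analogues for more general operators when the underlying problem is
well posed. We also recall the short argument of Krylov~\cite{K} for a single
power of the Laplacian, which gives up the compact support of~$u$.
\medskip

Our proof rests on the fact that compactly supported local solutions of
$(-\Delta)^s v=\lambda v$ are dense for \emph{every} complex~$\lambda$. Thus
each nonlocal factor of a plane wave can be given whatever eigenvalue we
please, at the price of a small error, and we choose the eigenvalues so that
they cancel. The density, in turn, follows from one elementary inequality for
test functions. No Dirichlet or evolution problem is solved, and we use neither
fractional Sobolev spaces, nor regularity theory, nor unique continuation from
an open set. All the operators~$\Lambda$, including those with $d=0$, are
treated at once.

Several ingredients are borrowed. Products of functions with balanced
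eigenvalues come from~\cite{DSV}. The duality argument is in the spirit of
Malgrange~\cite{M} and of~\cite{GSU}; in fact, when $\lambda$ is real and is
not a Dirichlet eigenvalue, Lemma~\ref{DENSE} below is a case
of~\cite[Theorem~1.3]{GSU}. The idea of playing the singularity of the symbol
against the analyticity of Fourier transforms goes back to
Isakov~\cite[Lemma~3.5.4]{I} and was applied to these operators
in~\cite[Section~5]{RS}. Mollification is used in~\cite{K} to make solutions
globally smooth. What we add is the use of Lemma~\ref{INEQ} in place of
well-posedness, and the reduction of the whole theorem to Lemma~\ref{DENSE} by
means of plane waves.
\medskip

The note is arranged as follows. Section~\ref{SPAN} establishes the density of
local eigenfunctions. Theorem~\ref{MAIN} is proved for plane waves in
Section~\ref{WAVE}, and for all functions, together with Theorem~\ref{HEAT}, in
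Section~\ref{END}. The inequality for test functions is checked in Appendix~A.

\section{Filling $L^2$ with local eigenfunctions of the fractional
Laplacian}\label{SPAN}

From now on, functions may take complex values. In this section we fix
$n\ge1$, $s\in(0,1)$ and $\lambda\in\C$, and we set
$$ P:=(-\Delta)^s-\lambda\qquad\mbox{and}\qquad Q:=(-\pi,\pi)^n.$$
The only estimate that we need is the following one, proved in Appendix~A:

\begin{lemma}\label{INEQ}
There exist $r$, $C>0$ such that, for all $\psi\in C^\infty_0(Q)$,
$$ \|\psi\|_{L^2(\R^n)}+\|P\psi\|_{L^2(\R^n)}\le C\,\|P\psi\|_{L^2(B_r)}.$$
\end{lemma}

Let $\mathcal H$ be the space of compactly supported $v\in L^2(\R^n)$ which
solve $Pv=0$ in~$Q$, in the sense that
\begin{equation}\label{WEAK}
\int_{\R^n} v\,P\psi=0\qquad\mbox{for all }\psi\in C^\infty_0(Q).
\end{equation}

\begin{lemma}\label{DENSE}
The restrictions to $Q$ of the functions in $\mathcal H$ are dense in $L^2(Q)$.
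\end{lemma}

\begin{proof}
Let $g\in L^2(\R^n)$ vanish outside $Q$ and satisfy $\int vg=0$ for all
$v\in\mathcal H$. By the Hahn--Banach Theorem, it suffices to show that $g=0$.

Let $j\ge1$ be an integer. If $v\in L^2(B_j)$, extended by zero,
satisfies~\eqref{WEAK}, then $v\in\mathcal H$ and so $\int vg=0$. By the
Hahn--Banach Theorem again, $g$ lies in the closure of
$\{P\psi:\ \psi\in C^\infty_0(Q)\}$ in $L^2(B_j)$. Hence we can pick
$\psi_j\in C^\infty_0(Q)$ with
\begin{equation}\label{APP}
\|P\psi_j-g\|_{L^2(B_j)}\le 1/j.
\end{equation}
Lemma~\ref{INEQ}, applied to the differences $\psi_j-\psi_l$, shows that both
$\psi_j$ and $P\psi_j$ converge in $L^2(\R^n)$. The first limit is a function
$h$ vanishing outside~$Q$, and the second is~$g$, by~\eqref{APP}. Taking
Fourier transforms, we obtain
\begin{equation}\label{FOU}
\big(|\xi|^{2s}-\lambda\big)\,\hat h(\xi)=\hat g(\xi).
\end{equation}
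Since $g$ and $h$ have compact support, $\hat g$ and $\hat h$ extend to entire
functions. In particular, \eqref{FOU} holds at every $\xi\in\R^n$.

Suppose that $\hat h(\omega)\ne0$ for some $\omega\in\R^n\setminus\{0\}$. Then
$$ M(z):=\lambda+\frac{\hat g(z\omega)}{\hat h(z\omega)}$$
is meromorphic in $\C$, and $M(t)=|\omega|^{2s}\,|t|^{2s}$ for small real
$t\ne0$. Let $cz^m$, with $c\ne0$ and $m\in\Z$, be the leading term of $M$ at
the origin. Then $m=2s$, and $m$ is even because $M(t)=M(-t)$. This is
impossible for $s\in(0,1)$. Therefore $\hat h=0$, and \eqref{FOU} gives $g=0$.
\end{proof}

\section{Proof of Theorem \ref{MAIN} when $f$ is a plane wave}\label{WAVE}

We begin with one group of nonlocal variables, and pass from $L^2$ to $C^k$ by
a convolution.

\begin{lemma}\label{SMOOTH}
Let $s\in(0,1)$, $k\in\N$, $\lambda\in\C$ and $\eta\in\R^n$. Then
$e_\eta(X):=e^{i\eta\cdot X}$ is a limit in $C^k([-1,1]^n)$ of functions
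$\phi\in C^\infty_0(\R^n)$ which satisfy $(-\Delta)^s\phi=\lambda\phi$ in
$[-1,1]^n$.
\end{lemma}

\begin{proof}
Fix $\rho\in C^\infty_0(B_1)$ with $\int\rho(Y)\,e^{-i\eta\cdot Y}\,dY=1$, so
that $\rho*e_\eta=e_\eta$. Given $v\in\mathcal H$, let
$\phi:=\rho*v\in C^\infty_0(\R^n)$. If $X\in[-1,1]^n$, then
$\psi:=\rho(X-\cdot)$ belongs to $C^\infty_0(Q)$. Since $P$ is a Fourier
multiplier with even symbol, \eqref{WEAK} gives
$$ P\phi(X)=\int_{\R^n}v(Y)\,(P\rho)(X-Y)\,dY=\int_{\R^n}v\,P\psi=0.$$
Moreover, for the same $X$ and any multi-index $\alpha$,
$$ \big|\partial^\alpha(\phi-e_\eta)(X)\big|
=\big|\big(\partial^\alpha\rho*(v-e_\eta)\big)(X)\big|
\le\|\partial^\alpha\rho\|_{L^2(\R^n)}\,\|v-e_\eta\|_{L^2(Q)}.$$
By Lemma~\ref{DENSE}, the last factor can be made arbitrarily small.
\end{proof}

Now let
$$ f(x,X_1,\dots,X_N)=e^{i\xi\cdot x}\,e_{\eta_1}(X_1)\cdots e_{\eta_N}(X_N),
\qquad \xi\in\R^d,\quad\eta_j\in\R^{n_j}.$$
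Since some $A_j$ is nonzero, we can choose $\lambda_1,\dots,\lambda_N\in\C$
such that
\begin{equation}\label{BAL}
\sum_{j=1}^d a_j\,(i\xi_j)^{m_j}+\sum_{j=1}^N A_j\,\lambda_j=0.
\end{equation}
Let $\phi_j$ be an approximation of $e_{\eta_j}$ given by Lemma~\ref{SMOOTH},
with $s:=s_j$ and $\lambda:=\lambda_j$. We take $\tau\in C^\infty_0(\R^d)$
equal to $1$ in $[-1,1]^d$ and define
$$ u(x,X_1,\dots,X_N):=\tau(x)\,e^{i\xi\cdot x}\,\phi_1(X_1)\cdots\phi_N(X_N)$$
(if $d=0$, the factors depending on $x$ are omitted). Then
$u\in C^\infty_0(\R^\nu)$. In $(-1,1)^\nu$, the function $\Lambda u$ equals $u$
times the left hand side of~\eqref{BAL}, and so it vanishes. Finally, by the
Leibniz rule, $u\to f$ in $C^k([-1,1]^\nu)$ as each $\phi_j\to e_{\eta_j}$ in
$C^k([-1,1]^{n_j})$. We have thus shown that
\begin{equation}\label{PW}
\begin{gathered}
\mbox{every plane wave is a limit in $C^k([-1,1]^\nu)$}\\
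\mbox{of functions $u\in C^\infty_0(\R^\nu)$ with $\Lambda u=0$ in $(-1,1)^\nu$.}
\end{gathered}
\end{equation}

\section{End of the proof of Theorems \ref{HEAT} and \ref{MAIN}}\label{END}

The operator in Theorem~\ref{HEAT} is a particular $\Lambda$, and in both
theorems $\Omega$ is a convex open subset of $(-1,1)^\nu$ containing the
origin. So we treat the two statements together.

For $\theta\in(0,1)$, the function $f(\theta\,\cdot)$ is $C^k$ in a
neighborhood of $\overline\Omega$, and it tends to $f$ in
$C^k(\overline\Omega)$ as $\theta\nearrow1$. Multiplying it by a cutoff, we
reduce to the case in which $f$ is $C^k$ and compactly supported in
$(-\pi,\pi)^\nu$. The Fej\'er means of the Fourier series of such an $f$
converge to it uniformly, together with their derivatives up to order~$k$.
Hence there is a finite linear combination $T$ of plane waves with
$\|T-f\|_{C^k(\Omega)}\le\eps/2$.

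By~\eqref{PW} and linearity, there is $u\in C^\infty_0(\R^\nu)$ with
$\Lambda u=0$ in $\Omega$ and $\|u-T\|_{C^k(\Omega)}\le\eps/2$. Since $f$ and
the coefficients of $\Lambda$ are real, the real part of $u$ has all the
required properties.\hfill$\square$

\section*{Appendix A -- Proof of Lemma \ref{INEQ}}

Lemma~\ref{INEQ} is a nonlocal counterpart of H\"ormander's $L^2$ inequality
for differential operators with constant coefficients~\cite{H}. The first half
of its proof is the simplest form of the uncertainty principle, see
e.g.~\cite{DS}.

We write $\|\cdot\|$ for the norm of $L^2(\R^n)$ and use the unitary Fourier
transform. For $\psi\in C^\infty_0(Q)$, the Cauchy--Schwarz inequality gives
$$ |\hat\psi(\xi)|\le(2\pi)^{-n/2}\int_Q|\psi|\le\|\psi\|
\qquad\mbox{for all }\xi\in\R^n.$$
As $\delta\searrow0$, the bounded sets
$E_\delta:=\big\{\xi\in\R^n:\ \big||\xi|^{2s}-\lambda\big|<\delta\big\}$
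decrease to a sphere, a point or the empty set. So we can fix $\delta>0$ with
$|E_\delta|\le1/2$. By the Plancherel Theorem,
$$ \|\psi\|^2=\int_{E_\delta}|\hat\psi|^2+\int_{\R^n\setminus E_\delta}|\hat\psi|^2
\le\frac12\,\|\psi\|^2+\frac1{\delta^2}\,\|P\psi\|^2,$$
and therefore
\begin{equation}\label{GLOB}
\|\psi\|\le\frac{\sqrt2}{\delta}\,\|P\psi\|.
\end{equation}
If $|X|\ge2\pi\sqrt n$, then $\psi(X)=0$ and $|X-Y|\ge|X|/2$ for all $Y\in Q$.
Thus, by~\eqref{KER} and~\eqref{GLOB},
$$ |P\psi(X)|\le c_{n,s}\int_Q\frac{|\psi(Y)|}{|X-Y|^{n+2s}}\,dY
\le\frac{C_0\,\|P\psi\|}{|X|^{n+2s}},$$
with $C_0$ independent of~$\psi$. Since $|X|^{-n-2s}$ is square integrable at
infinity, there is $r>0$, independent of $\psi$, such that
$\|P\psi\|_{L^2(\R^n\setminus B_r)}\le\frac12\|P\psi\|$. Consequently
$\|P\psi\|\le2\,\|P\psi\|_{L^2(B_r)}$, which together with~\eqref{GLOB} proves
the lemma.\hfill$\square$

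\end{document}
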